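# A short proof of the invariance principle for locally perturbed planar random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Iksanov and Pilipenko proved that changing the jumps of a centred, finite-variance walk on a finite set $A\subset\mathbb Z^2$ preserves its Brownian limit, provided the new jumps have tails $o(1/\log t)$ and an irreducibility condition holds. We give a short proof that uses only the Markov property, Fourier inversion and Donsker's theorem. The new step is a last-exit decomposition for the union of two disjoint translates of $A$. It compares the perturbed and unperturbed Green functions directly and replaces the Kesten–Spitzer ratio theorem.

## 1. The theorem and its earlier proofs

Let $A\subset\mathbb Z^2$ be finite and nonempty, and let $\xi$ and $\eta^{(x)}$, $x\in A$, be random vectors in $\mathbb Z^2$. The *perturbed walk* $X$ is the Markov chain whose jump from $x$ is distributed as $\eta^{(x)}$ if $x\in A$, and as $\xi$ otherwise. The law of $X_0$ is arbitrary.

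We construct $X$ together with the *free walk* $S$. Take i.i.d. copies $(\xi_k,(\eta_k^{(x)})_{x\in A})$, $k\ge1$, of the jumps, independent of $X_0$, and put

$$
S_k=\xi_1+\dots+\xi_k,\qquad
X_{k+1}-X_k=\begin{cases}\xi_{k+1},&X_k\notin A,\\ \eta^{(x)}_{k+1},&X_k=x\in A.\end{cases}
$$

Condition $\mathcal B$ of [1] has two parts.

* **(B1)** The support of $\xi$ generates the group $\mathbb Z^2$.
* **(B2)** For the chain $X$, every point outside $A$ is accessible from every point of $A$.

**Theorem 1** (Dong, Iksanov and Pilipenko [1, Theorem 2.1]). *Assume (B1), (B2), $\mathbb E\xi=0$, $\mathbb E|\xi|^2<\infty$ and*

$$
\max_{x\in A}\mathbb P(|\eta^{(x)}|>t)=o(1/\log t),\qquad t\to\infty. \tag{1}
$$

*Then $(n^{-1/2}X_{\lfloor nt\rfloor})_{t\ge0}\Rightarrow W_\Gamma$ in the $J_1$-topology on $D([0,\infty),\mathbb R^2)$. Here $W_\Gamma$ is centred Brownian motion with the nondegenerate covariance matrix $\Gamma$ of $\xi$.*

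### Earlier proofs

The difficulty is to show that the number of visits

$$
T_n=\#\{0\le k<n: X_k\in A\}
$$

is of order at most $\log n$.

Szász and Telcs [2] proved the invariance principle for local perturbations of simple random walk. Paulin and Szász [3] treated unbounded jumps, assuming a stronger form of aperiodicity and a moment of positive order for the $\eta^{(x)}$. They obtained $\mathbb ET_n=O(\log n)$. Their proof uses the local limit theorem, return-time asymptotics following Dvoretzky and Erdős [4], the Kesten–Spitzer ratio theorem [5], and a decomposition into sojourns inside and outside a box.

Theorem 1 weakens the moment assumption to (1). Its proof in [1] shows that $T_n/\log n$ is bounded in probability. It again uses the local limit theorem, return-time asymptotics and the ratio theorem. It also needs:

* a lemma showing that the Kesten–Spitzer limit is positive;
* a limit theorem for renewal processes with slowly varying tails;
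* an auxiliary chain, compared with $X$ by a time change;
* the ergodic theorem for the chain induced on $A$;
* a random time-change theorem in Skorokhod space.

I know of no other proof of Theorem 1. The recent survey [6] concerns walks on the line and on star graphs. I have not consulted the monograph [7].

### What is new

The new ingredient is Lemma 1 below, an inequality between Green functions that holds for every walk and every perturbation on $A$. With it, none of the limit theorems or auxiliary chains just listed is needed. Recurrence is not used, and periodic walks and unbounded jumps need no separate treatment. The argument proves the following statement, which has no moment assumptions and implies Theorem 1.

**Theorem 2.** *Assume (B1) and (B2).*

*(a) For all $n\ge2$ we have $\mathbb ET_n\le C\log n$, with $C$ independent of the law of $X_0$.*

*(b) If (1) holds and $\mathbb P(|\xi|>t)=o(1/\log t)$, then for every $\delta>0$,*

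$$
\mathbb P\Big(\max_{k\le n}|X_k-X_0-S_k|>n^\delta\Big)\to0 .
$$

The other ingredients are known. The last-exit decomposition and the Fourier estimate of Lemma 2 are classical; see [4] and [8]. The coupling of $X$ and $S$ is the one used in [3]. We prove what we need of these. The only limit theorem we quote is the following.

**Donsker's theorem** ([9, Theorem 4.3.5]). *If $\mathbb E\xi=0$ and $\mathbb E|\xi|^2<\infty$, then $(n^{-1/2}S_{\lfloor nt\rfloor})_{t\ge0}\Rightarrow W_\Gamma$ in the $J_1$-topology.*

## 2. The proof

The positive constants $c,C$ may change from line to line. They depend neither on $n$ nor on the law of $X_0$.

Let $n\ge2$ and $\lambda=1-1/n$. Kill both walks after an independent geometric time $\zeta$ with $\mathbb P(\zeta\ge k)=\lambda^k$, $k\ge0$. The expected numbers of visits of the killed walks to $y$ are

$$
U(y)=\sum_{k\ge0}\lambda^k\,\mathbb P(X_k=y),\qquad
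G(y)=\sum_{k\ge0}\lambda^k\,\mathbb P(S_k=y).
$$

Fix $w\in\mathbb Z^2$ with $A\cap(A+w)=\varnothing$, and put $V=(A+w)\cup(A-w)$. The set $V$ is finite, disjoint from $A$, and independent of $n$.

**Lemma 1** (two translates). $\ \min_{v\in V}U(v)\le 2\sup_y G(y)$.

*Proof.* For a finite set $F$ and $z\in F$, let

$$
e_F(z)=\mathbb P(z+S_j\notin F\text{ for all }1\le j\le\zeta).
$$

Put $B=A\cup(A+w)$ and pick $a\in B$. The killed free walk started at $a$ has a last visit to $B$. By the Markov property and the lack of memory of $\zeta$, this visit is at time $k$ and site $z$ with probability $\lambda^k\,\mathbb P(a+S_k=z)\,e_B(z)$. Summing over $k$ and $z$ gives

$$
1=\sum_{z\in B}G(z-a)\,e_B(z)\le \sup_yG(y)\sum_{z\in B}e_B(z). \tag{2}
$$

Now let $F\supset A$ be finite and let $z\in F\setminus A$. Started at $z$, the chain $X$ moves as the free walk until it returns to $F$. So the same decomposition shows that $U(z)e_F(z)$ is the probability that the killed chain $X$ visits $F$ and makes its last such visit at $z$. These events are disjoint, so

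$$
\sum_{z\in F\setminus A}U(z)\,e_F(z)\le1 .
$$

Both $B$ and its translate $B-w=(A-w)\cup A$ contain $A$, so we may take either as $F$. Since $e_{B-w}(z-w)=e_B(z)$, we get

$$
\sum_{z\in A+w}U(z)\,e_B(z)\le1,\qquad \sum_{z\in A}U(z-w)\,e_B(z)\le1 .
$$

Adding these gives $\min_{v\in V}U(v)\sum_{z\in B}e_B(z)\le2$. Together with (2), this proves the lemma. ∎

**Lemma 2.** *Under (B1), $\sup_yG(y)\le C\log n$.*

*Proof.* Let $\varphi(\theta)=\mathbb Ee^{i\theta\cdot\xi}$ and

$$
\psi(\theta)=1-\operatorname{Re}\varphi(\theta)=\tfrac12\,\mathbb E|1-e^{i\theta\cdot\xi}|^2 .
$$

Consider those $y\in\mathbb Z^2$ for which there is a constant $C_y$ with $|1-e^{i\theta\cdot y}|\le C_y\sqrt{\psi(\theta)}$ for all $\theta$. They include the support of $\xi$, and they form a group by the triangle inequality. By (B1), they include both coordinate vectors. Since $|1-e^{it}|\ge 2|t|/\pi$ for $|t|\le\pi$, it follows that $\psi(\theta)\ge c|\theta|^2$ on $Q=[-\pi,\pi]^2$.

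As $\lambda\ge\frac12$, we have $|1-\lambda\varphi|\ge1-\lambda+\lambda\psi\ge n^{-1}+c|\theta|^2$ on $Q$. Fourier inversion and polar coordinates now give

$$
G(y)=\frac1{4\pi^2}\int_Q\frac{e^{-i\theta\cdot y}}{1-\lambda\varphi(\theta)}\,d\theta
\le\int_0^{2\pi}\frac{r\,dr}{n^{-1}+cr^2}\le C\log n. \tag{3}
$$

∎

**Proof of Theorem 2(a).** Let $x\in A$ and $v\in V$. By (B2), for some $m$ the $m$-step transition probability $p$ from $x$ to $v$ is positive. Then $\mathbb P(X_{k+m}=v)\ge p\,\mathbb P(X_k=x)$ for all $k$, so $U(v)\ge2^{-m}p\,U(x)$.

There are finitely many pairs $(x,v)$, and $\lambda^k\ge1/e$ for $k<n$. Hence, by Lemmas 1 and 2,

$$
\mathbb ET_n\le e\sum_{x\in A}U(x)\le C\min_{v\in V}U(v)\le C\sup_yG(y)\le C\log n. \tag{4}
$$

∎

**Proof of Theorem 2(b).** Put $Z_k=|\xi_k|+\max_{x\in A}|\eta_k^{(x)}|$. By the tail assumptions, $\mathbb P(Z_1>t)=o(1/\log t)$. The two walks make the same jump whenever $X$ is outside $A$, so

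$$
D_n:=\max_{k\le n}|X_k-X_0-S_k|\le\sum_{k<n}\mathbf 1_{\{X_k\in A\}}Z_{k+1}.
$$

If this sum exceeds $n^\delta$, then either one of its terms exceeds $n^{\delta/2}$, or $T_n>n^{\delta/2}$. Since $Z_{k+1}$ is independent of $X_k$, the union bound, Markov's inequality and (4) give

$$
\mathbb P(D_n>n^\delta)\le \mathbb ET_n\,\Big(\mathbb P(Z_1>n^{\delta/2})+n^{-\delta/2}\Big)
=O(\log n)\cdot o(1/\log n)\to0 .
$$

∎

**Proof of Theorem 1.** By Chebyshev's inequality, $\xi$ satisfies the hypothesis of Theorem 2(b). Take $\delta=1/4$. For every integer $M\ge1$,

$$
\sup_{t\le M}\frac{|X_{\lfloor nt\rfloor}-S_{\lfloor nt\rfloor}|}{\sqrt n}
\le\frac{|X_0|+D_{Mn}}{\sqrt n}\to0\quad\text{in probability}.
$$

So the $J_1$-distance between the two rescaled walks tends to $0$ in probability, and Donsker's theorem gives the stated convergence.

Finally, if $u\cdot\Gamma u=0$, then $u\cdot\xi=0$ almost surely, and (B1) forces $u=0$. Thus $\Gamma$ is nondegenerate. ∎

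## 3. By-products

The proof of Theorem 1 is complete, and nothing in this section is needed for it.

**Other scaling limits.** Under the hypotheses of Theorem 2(b), any $J_1$ functional limit theorem for $S$ holds for $X$ as well, provided its norming sequence is at least $n^\delta$ for some $\delta>0$. This includes stable limits and the $\sqrt{n\log n}$ scaling considered in [3].

**Transient walks.** Lemma 1 and the first three inequalities in (4) hold in $\mathbb Z^d$ for every $d$, and use only (B2). Also $G(y)\le G(0)$, by the Markov property at the first visit to $y$. Letting $n\to\infty$ gives

$$
\sum_{k\ge0}\mathbb P(X_k\in A)\le C\sum_{k\ge0}\mathbb P(S_k=0).
$$

So if $S$ is transient, then $X$ visits $A$ finitely often almost surely. This is the hypothesis on $X$ in [1, Proposition 2.1].

**Very heavy perturbations.** Theorem 2.2 of [1] shows that (1) cannot simply be dropped. In the setting of the next proposition, it states that $\liminf_n\mathbb P(\max_{k\le n}|X_k|>n)>0$. Geometric killing gives a short proof of this too, and shows that the limit is $1$. As in [1], the idea is that a huge jump occurs before any long excursion.

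**Proposition 3.** *Let $S$ be simple random walk on $\mathbb Z^2$, let $A=\{0\}$ and $X_0=0$, and write $\eta=\eta^{(0)}$. Suppose that $\mathbb P(|\eta|>t)\sim a/\log\log t$ with $a>0$. Then for every $b>0$,*

$$
\mathbb P\Big(\max_{k\le n}|X_k|>n^b\Big)\to1 .
$$

*In particular, no rescaling of $(X_{\lfloor nt\rfloor})_{t\ge0}$ by a power of $n$ is tight.*

*Proof.* This time take $\lambda=1-n^{-1/2}$, with $n$ large. The function $\varphi$ is real and even, and $c|\theta|^2\le1-\lambda\varphi(\theta)\le n^{-1/2}+|\theta|^2$ on $Q$. The inversion formula in (3) therefore gives $G(0)\ge c\log n$ and

$$
G(0)-G(-y)\le C\int_Q\frac{\min(1,|y|^2|\theta|^2)}{|\theta|^2}\,d\theta\le C\log(2+|y|).
$$

The killed free walk started at $y$ visits $0$ with probability $G(-y)/G(0)$. So it misses $0$ with probability at most $C\log(2+|y|)/\log n$.

After each visit to $0$, the killed chain $X$ does exactly one of three things.

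1. It survives one step and makes a jump longer than $n^b$. This has probability $s=\lambda\,\mathbb P(|\eta|>n^b)\sim a/\log\log n$.
2. It makes no such jump and is killed before returning to $0$. Call this probability $f$.
3. It makes no such jump, returns to $0$, and starts afresh.

Put $r=\exp\big(\log n/(\log\log n)^2\big)$. Then

$$
f\le n^{-1/2}+\frac{C\log(2+r)}{\log n}+\mathbb P(r<|\eta|\le n^b).
$$

The middle term is $O((\log\log n)^{-2})$. The last term is $o(1/\log\log n)$, because $\log\log r\sim\log\log n^b\sim\log\log n$. Thus $f=o(s)$.

Outcome 1 occurs before outcome 2 with probability $s/(s+f)\to1$, and in that case $\max_{k\le\zeta}|X_k|>n^b$. Since $\mathbb P(\zeta>n)\le e^{-\sqrt n}\to0$, the proposition follows. ∎
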